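\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\let\ve=\varepsilon
\newcommand{\nn}{\mathbf n}
\newcommand{\mm}{\mathbf m}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Generation of interfaces from arbitrary data]{Generation of interfaces from arbitrary data in a tumor-growth model and in the Cahn--Hilliard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
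We prove that a Cahn--Hilliard type model for tumor growth generates interfaces from arbitrary initial data when the boundary of the domain is held in the host phase. Whatever the initial energy, the energy at time $t\ge\ve$ is at most $C/t$, with $C$ independent of the interface width $\ve$. The solutions therefore converge, along subsequences, to varifold solutions of the sharp interface model. For the mass-conserving Cahn--Hilliard equation in a star-shaped domain, such a bound holds when the volume fraction exceeds the sphere packing density and fails when it is smaller. The only obstructions are a mist of equal balls and a homogeneous metastable state.
\end{abstract}
\maketitle

\section{Introduction}

We study, for small $\ve>0$ and without any preparation of the initial data, the system
\begin{equation}\label{model}
\begin{cases}
u^\ve_t-\Delta\mu^\ve=2\sigma^\ve+u^\ve-\mu^\ve&\text{in }\Omega\times(0,\infty),\\
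\sigma^\ve_t-\Delta\sigma^\ve=-(2\sigma^\ve+u^\ve-\mu^\ve)&\text{in }\Omega\times(0,\infty),\\
\mu^\ve=-\ve\Delta u^\ve+\ve^{-1}f'(u^\ve)&\text{in }\Omega\times(0,\infty),\\
u^\ve=u^\ve_0,\quad\sigma^\ve=\sigma^\ve_0&\text{on }\Omega\times\{0\},\\
\partial_\nn\mu^\ve=\partial_\nn\sigma^\ve=0&\text{on }\partial\Omega\times(0,\infty).
\end{cases}
\end{equation}
The domain $\Omega\subset\R^N$, $N\in\{2,3\}$, is smooth and bounded, and $f(u)=(u^2-1)^2$. The values $u^\ve=1$ and $u^\ve=-1$ represent tumor and host tissue, while $\sigma^\ve$ and $\mu^\ve$ are the nutrient and the chemical potential. We add one of the boundary conditions
\[
\text{(D)}\quad u^\ve=-1,\qquad\qquad\text{(N)}\quad\partial_\nn u^\ve=0 .
\]
Condition (N) is used in \cite{FTW}. Condition (D) is used for tumor models in \cite{GL} and for sharp interface limits in \cite{AM}. We also treat the Cahn--Hilliard equation
\begin{equation}\label{CH}
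u^\ve_t=\Delta\mu^\ve,\quad\mu^\ve=-\ve\Delta u^\ve+\ve^{-1}f'(u^\ve)\ \text{ in }\Omega,\qquad u^\ve=-1,\quad\partial_\nn\mu^\ve=0\ \text{ on }\partial\Omega,
\end{equation}
which conserves the volume fraction $\rho=\frac1{2|\Omega|}\int_\Omega(u^\ve+1)$. We write
\[
e_\ve(u)=\frac\ve2|\nabla u|^2+\frac1\ve f(u),\qquad E_\ve(u)=\int_\Omega e_\ve(u),\qquad c_0=\int_{-1}^1\sqrt{2f}.
\]

Typical data have energy of order $1/\ve$, whereas a state made of two phases and an interface has energy of order one. The passage from the first kind of state to the second is called generation of the interface. Fei, Tao and Wang \cite{FTW} justified the later motion of the interface in \eqref{model} for specially constructed data, by the method of \cite{ABC}, and left generation open.

For the Allen--Cahn equation, generation follows from the comparison principle \cite{C1,AHM}, which \eqref{model} and \eqref{CH} do not have. For the Cahn--Hilliard equation there is the formal analysis of Pego \cite{Pe}. There are also rigorous results on the onset of spinodal decomposition \cite{MW} and on the time scale $t\sim\ve$ in one dimension \cite{BBMN}. The coarsening estimate of Kohn and Otto \cite{KO} bounds the energy from below, but generation needs a bound from above. The sharp interface limits known to us, such as \cite{ABC,C2,Le} for the Cahn--Hilliard equation and \cite{RS,FTW,RR} for tumor models, all assume that $E_\ve(u_0^\ve)$ is bounded. Ill-prepared data are singled out as a challenging problem in \cite{COW}.

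The sharp interface model associated with \eqref{model} is
\begin{equation}\label{sharp}
\begin{cases}
-\Delta\mu+\mu=2\sigma\pm1,\qquad\sigma_t-\Delta\sigma+2\sigma=\mu\mp1&\text{in }\Omega_\pm,\\
[\mu]=[\sigma]=[\partial_\nn\sigma]=0,\qquad[\partial_\nn\mu]=-2V,\qquad2\mu=c_0\kappa&\text{on }\Gamma .
\end{cases}
\end{equation}
On $\Gamma$ the normal $\nn$ points into $\Omega_+$, $V$ is the normal velocity, and $[g]=g_+-g_-$. The sum $\kappa$ of the principal curvatures is positive if $\Omega_+$ is a ball.

Our approach is to show that a state of large energy must dissipate quickly. The main estimate reads, up to a lower order term, $E_\ve(u)\le C(1+\|\mu\|_{H^1})$. It turns the energy law into a Riccati inequality, whose solutions forget their initial value. The estimate comes from the Pohozaev identity together with a bound for the pressure on $\partial\Omega$. That bound follows from a sweeping inequality for the minimum of the translates of $u$, which serves as a substitute for the comparison principle.

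The dissipation of \eqref{CH} does not control the mean of $\mu$. We therefore have to classify states of unbounded energy with almost constant chemical potential. This is a diffuse version of the bubbling theorems for almost constant mean curvature \cite{CM,DM}, now with an unbounded number of bubbles.

Let $A=1-\Delta$ with the Neumann condition. Our main conclusions are the following.

\begin{Theorem}\label{main}
Given $T,\Lambda>0$ there are $C,\ve_0>0$ with the following property. Let $\ve\le\ve_0$, and let $u_0^\ve,\sigma_0^\ve\in L^2(\Omega)$ satisfy $\|\sigma^\ve_0+A^{-1}u^\ve_0\|_{L^2}\le\Lambda$. Then the solution of \eqref{model} with {\rm(D)} satisfies
\begin{equation}\label{gen}
E_\ve(u^\ve(t))+\int_t^T\|\mu^\ve\|_{H^1}^2\,ds\le C\Big(\frac1t+\frac\ve{t^2}\Big),\qquad0<t\le T.
\end{equation}
The same holds with {\rm(N)} if, for some $\beta\in(0,1)$, $u^\ve\le-\beta$ within distance $\beta$ of $\partial\Omega$ during $(0,T)$. In that case $C$ and $\ve_0$ also depend on $\beta$.
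\end{Theorem}

In particular, for $t\ge\ve$ the transition region $\{|(u^\ve)^2-1|>\eta\}$ has volume at most $C\ve/(\eta^2t)$. We obtain a varifold solution of \eqref{sharp} of the type introduced by Chen \cite{C2}.

\begin{Corollary}\label{limit}
Assume {\rm(D)} and $\sigma^\ve_0+A^{-1}u^\ve_0\rightharpoonup z_0$ in $L^2$. For example, the data may be any fixed pair of $L^2$ functions. Every sequence $\ve\to0$ has a subsequence along which $(u^\ve,\sigma^\ve)\to(u,\sigma)$ in $C_{\rm loc}((0,\infty);L^2)$, $\mu^\ve\rightharpoonup\mu$ in $L^2_{\rm loc}((0,\infty);H^1)$, and $E_\ve(u^\ve(t))\to\mathcal E(t)$ for $t>0$. Moreover:
\begin{enumerate}
\item[(a)] $u(t)=2\chi_{\Omega_+(t)}-1$, and $c_0\Per(\Omega_+(t))\le\mathcal E(t)\le C_T/t$ for $t\le T$.
\item[(b)] The first two equations of \eqref{model} and their boundary conditions hold weakly, and $\sigma(t)+A^{-1}u(t)\to z_0$ in $L^2$ as $t\to0$.
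\item[(c)] For a.e.\ $t$ there is a varifold $V_t$ in $\Omega$ with $c_0|D\chi_{\Omega_+(t)}|\le\|V_t\|$, $\|V_t\|(\Omega)\le\mathcal E(t)$ and $\delta V_t(Y)=\int_\Omega u\dv(\mu Y)$ for all $Y\in C^1_c(\Omega;\R^N)$.
\item[(d)] $\mathcal E(t)+\int_s^t\|\mu\|_{H^1}^2\le\mathcal E(s)+\int_s^t\int_\Omega(2\sigma+u)\mu$ for $0<s<t$.
\end{enumerate}
\end{Corollary}

For \eqref{CH} two thresholds appear. One is the spinodal fraction $\rho_s=\frac12(1-3^{-1/2})$. The other is the maximal density of a packing of equal balls, $\rho_2=\pi/\sqrt{12}$ or $\rho_3=\pi/\sqrt{18}$ \cite{Ha}. Let $\mathcal B_r$ be the set of functions $2\chi_D-1$, where $D\subset\Omega$ is a union of disjoint balls with a common radius at most $r$. If $\rho\le\rho_s$, we also include the constant $2\rho-1$ in $\mathcal B_r$.

\begin{Theorem}\label{packing}
Let $\Omega$ be star-shaped and $\rho\in(0,1)$. Consider \eqref{CH} with data in $L^2(\Omega)$ of volume fraction $\rho$.
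\begin{enumerate}
\item If $\rho>\rho_N$, there are $C,\ve_0>0$ such that $E_\ve(u^\ve(t))\le C(1+t^{-1}+\ve t^{-2})$ for all data, all $t>0$ and all $\ve\le\ve_0$. The solutions converge along subsequences, as in Corollary \ref{limit}, to varifold solutions of the Mullins--Sekerka problem with $|\Omega_+(t)|=\rho|\Omega|$.
\item If $\rho<\rho_N$, there are data $u_0^\ve$ such that $E_\ve(u^\ve(t))\to\infty$ as $\ve\to0$, for every $t>0$.
\item If $E_\ve(u^\ve(T))\to\infty$ along a sequence $\ve\to0$, then for every $r>0$ the function $t\mapsto\dist_{L^1}(u^\ve(t),\mathcal B_r)$ tends to zero in measure on $(0,T)$.
\item If $\rho>\rho_s$ and $t_\ve/\ve\to\infty$, then $\int_\Omega f(u^\ve(t_\ve))\to0$, uniformly in the data. This fails if $\rho<\rho_s$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Under {\rm(N)} some hypothesis is necessary, since $u^\ve=\sigma^\ve=\mu^\ve=0$ is a solution. Ours corresponds to the assumption $\dist(\Gamma,\partial\Omega)>0$ of \cite{FTW}, but it is a condition on the solution and not on the data. Our results do not locate the generated interface. We do not prove that the limit is unique or that $u(t)$ has a limit as $t\to0$, and in Corollary \ref{limit} the tumor may dissolve completely. We do not know whether the rate $1/t$ is optimal.
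\end{Remark}

Section 2 contains the main estimate, and Section 3 deduces Theorem \ref{main} and Corollary \ref{limit}. Section 4 classifies states with almost constant chemical potential, and Section 5 proves Theorem \ref{packing}. One inequality is deferred to the Appendix. Constants $C$ may change from line to line and never depend on $\ve$. Perimeters are taken in $\R^N$.

\section{Control of the energy by the chemical potential}

In this section $\ve\le1$, and $u,\mu\in H^1(\Omega)$ satisfy
\begin{equation}\label{ell}
-\ve\Delta u+\ve^{-1}f'(u)=\mu
\end{equation}
with (D) or (N). Then $u\in H^3(\Omega)\subset C^1(\overline\Omega)$. We extend $\mu$ to a function in $H^1(\R^N)$ of comparable norm, supported in a fixed ball. Under (D) we extend $u$ by $-1$. Put
\[
\cM=1+\|\mu\|_{H^1}+\ve^{1/3}\|\mu\|_{H^1}^{4/3},\qquad\Phi_\ve(E)=\min\{E,\ve^{-1/4}E^{3/4}\}.
\]

\begin{Theorem}\label{static}
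Assume {\rm(D)}, or assume {\rm(N)} and $u\le-\beta$ in $\Omega_\beta=\{x\in\Omega:\dist(x,\partial\Omega)<\beta\}$. Then $E_\ve(u)\le C\cM$ for small $\ve$. In particular,
\begin{equation}\label{Phi}
\Phi_\ve(E_\ve(u))\le C(1+\|\mu\|_{H^1}).
\end{equation}
\end{Theorem}

The stress tensor $S=e_\ve(u)I-\ve\nabla u\otimes\nabla u$ satisfies
\begin{equation}\label{stress}
\dv S=\mu\nabla u,\qquad\tr S=\frac{N-2}2\ve|\nabla u|^2+\frac N\ve f(u).
\end{equation}
Under (D), multiplication by $x$ gives the Pohozaev identity
\begin{equation}\label{poh}
\int_\Omega\tr S+\int_{\partial\Omega}p\,x\cdot\nn=\int_\Omega(u+1)\dv(\mu x),\qquad p=\frac\ve2|\partial_\nn u|^2 .
\end{equation}
In a general domain the boundary term has no sign, so we must estimate the pressure $p$.

\subsection{The sweeping inequality}
Fix $h\in\R^N$ and $J\in\mathbb N$. For a function $g$ write
\[
g_j=g(\cdot+jh/J),\qquad g^\sharp(x)=|g(x)|+|h|\int_0^1|\nabla g(x+sh)|\,ds .
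\]
Then $|g_j|\le g^\sharp$ a.e.\ for $0\le j\le J$, and $\|g^\sharp\|_{L^2}\le(1+|h|)\|g\|_{H^1}$.

\begin{Lemma}\label{sweep}
Let $w,b$ be Lipschitz functions on $\R^N$, let $w$ solve \eqref{ell} in an open set $O$, and let $0\le\zeta\in C^1_c(\R^N)$. Put $k^j=\min\{b,w_0,\dots,w_j\}$ and $\varphi^j=k^{j-1}-k^j$. Suppose that $\zeta\varphi^j$ vanishes outside $O-jh/J$ for $1\le j\le J$. Then, as $J\to\infty$ with everything else fixed,
\[
\int\zeta e_\ve(k^J)+\sum_{j=1}^J\int\zeta\Big(\mu_j\varphi^j+\frac\ve2|\nabla\varphi^j|^2\Big)\le\int\zeta e_\ve(k^0)+\ve\sum_{j=1}^J\int\varphi^j|\nabla w_j||\nabla\zeta|+O(J^{-1}).
\]
\end{Lemma}

\begin{proof}
The minimum and maximum of $k^{j-1}$ and $w_j$ are $k^j$ and $w_j+\varphi^j$. Since $f''\ge-4$, we have a.e.
\begin{align*}
e_\ve(k^{j-1})-e_\ve(k^j)&=e_\ve(w_j+\varphi^j)-e_\ve(w_j)\\
&\ge\ve\nabla w_j\cdot\nabla\varphi^j+\frac1\ve f'(w_j)\varphi^j+\frac\ve2|\nabla\varphi^j|^2-\frac2\ve(\varphi^j)^2 .
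\end{align*}
Multiply by $\zeta$, test the equation for $w_j$ with $\zeta\varphi^j$, and sum over $j$. The last term contributes $O(J^{-1})$, because $0\le\varphi^j\le|w_{j-1}-w_j|=O(J^{-1})$.
\end{proof}

\subsection{The pressure on the boundary}

\begin{Lemma}\label{wall}
Under {\rm(D)}, $\int_{\partial\Omega}p\le C\cM$.
\end{Lemma}

\begin{proof}
Since $f(s)\ge(|s|-1)_+^4$, Young's inequality gives
\begin{equation}\label{young}
|a|(|s|-1)_+\le\frac1{2\ve}f(s)+C\ve^{1/3}|a|^{4/3}.
\end{equation}
Test \eqref{ell} with $\operatorname{sign}(u)(|u|-1)_+$. The convexity of $f$ on $\pm[1,\infty)$ and \eqref{young} yield
\begin{equation}\label{over}
\int_{\{|u|>1\}}e_\ve(u)\le C\cM .
\end{equation}

Fix $x_0\in\partial\Omega$. Let $h$ be a short multiple of $-\nn(x_0)$ and let $B$ be a much smaller ball centered at $x_0-h/2$. Then $\overline{2B}\cap\overline\Omega=\emptyset$, and each segment $[x,x+h]$ with $x\in B$ meets $\partial\Omega$ exactly once, transversally, at a point $\pi(x)$. We apply Lemma \ref{sweep} with $O=\Omega$ in two ways:
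\begin{itemize}
\item $w=u$ and $b\equiv-1$;
\item $w=-u$, with $-\mu$ in place of $\mu$, and a function $b$ such that $|b|\le1$, $b=1$ in $B$, $b=-1$ outside $2B$ and $\int e_\ve(b)\le C$.
\end{itemize}
In both cases $\varphi^j(x)=0$ if $x+jh/J\notin\Omega$. We take $\zeta=1$ on a large ball, so that the term with $\nabla\zeta$ vanishes. By \eqref{over}, $\int e_\ve(k^0)\le C\cM$. By \eqref{young},
\[
\sum_j\int|\mu_j|\varphi^j\le\int\mu^\sharp(k^0-k^J)\le\int\mu^\sharp\big(2+(|k^J|-1)_+\big)\le C\cM+\int e_\ve(k^J).
\]
Hence $\sum_j\ve\int|\nabla\varphi^j|^2\le C\cM+O(J^{-1})$ in both cases.

Consider the set of $x\in B$ for which $j$ is the first index with $x+jh/J\in\Omega$. On it, $\varphi^j=(u_j+1)_-$ in the first case and $\varphi^j=(u_j+1)_+$ in the second. Add the two estimates and let $J\to\infty$. As $u\in C^1(\overline\Omega)$, we get $\int_Bp(\pi(x))\,dx\le C\cM$. This bounds the integral of $p$ over a neighborhood of $x_0$ in $\partial\Omega$, and finitely many such neighborhoods cover $\partial\Omega$.
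\end{proof}

\subsection{Proof of Theorem \ref{static}}
Let $\mathcal R=\cM+\|\mu\|_{H^1}\|u\|_{L^2}+\ve\|u\|_{L^2}^2$. We have
\begin{equation}\label{L2}
\|u\|_{L^2}\le C+C(\ve E_\ve(u))^{1/4},
\end{equation}
so by Young's inequality it suffices to prove $E_\ve(u)\le C\mathcal R$.

\underline{Step 1.} We show that $\ve^{-1}\int_\Omega f(u)\le C\mathcal R$. Under (D) this follows from \eqref{poh} and Lemma \ref{wall}.

Under (N), test \eqref{ell} with $\eta^2(u+1)$, where $\eta=1$ in $\Omega_{\beta/2}$ and $\eta=0$ outside $\Omega_\beta$. Since $f'(s)(s+1)\ge2\beta f(s)$ for $s\le-\beta$, we get $\int_{\Omega_{\beta/2}}e_\ve(u)\le C\mathcal R$. Now test \eqref{stress} with a field in $C_c^1(\Omega;\R^N)$ that equals $x$ outside $\Omega_{\beta/2}$.

\underline{Step 2.} We estimate the gradient. Cover $\Omega$ by balls $B$ of radius $\ve$ such that the balls $3B$ have bounded overlap. Under (N) it is enough to cover $\Omega\setminus\Omega_{\beta/2}$, and then $3B\subset\Omega$. The Poincar\'e inequality for $u$ truncated at $\pm\frac12$ gives a sign $c_B\in\{\pm1\}$ with
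\[
|\{c_Bu<-\tfrac12\}\cap3B|\le C\ve\int_{3B}\sqrt{f(u)}\,|\nabla u|.
\]
If $2B\not\subset\Omega$ we can and do take $c_B=-1$, since $u=-1$ on a fixed fraction of $3B$.

Test \eqref{ell} with $\eta^2(u-c_B)$, where $\eta$ is a cutoff between $B$ and $2B$. Use $f'(u)(u-c_B)\ge-4(u-c_B)^2$ and $(u-c_B)^2\le Cf(u)+C\chi_{\{c_Bu<-1/2\}}$, and sum over $B$. This gives
\[
\ve\int_\Omega|\nabla u|^2\le C\mathcal R+\frac C\ve\int_\Omega f(u)+C\int_\Omega\sqrt{f(u)}\,|\nabla u| .
\]
Young's inequality and Step 1 finish the proof. \qed

\section{Energy estimates and the sharp interface limit}

\subsection{Proof of Theorem \ref{main}}
We omit the superscript $\ve$. The variable $z=\sigma+A^{-1}u$ removes $\mu$ from the nutrient equation:
\begin{equation}\label{uz}
u_t+A\mu=2(z-A^{-1}u)+u,\qquad z_t-\Delta z=-2(1-A^{-1})(z-A^{-1}u).
\end{equation}
The functional $E_\ve$, with either boundary condition, is semiconvex on $(H^1)'$, because $f''\ge-4$ and $\|v\|_{L^2}^2\le\|v\|_{H^1}\|v\|_{(H^1)'}$. Thus \eqref{uz} is a Lipschitz perturbation of a convex gradient flow in $(H^1)'\times L^2$. By \cite[Chapter III]{B1} it has a unique global solution, which depends continuously on the data. Moreover $E(t)=E_\ve(u(t))$ is locally absolutely continuous for $t>0$, and the chain rule holds. The same applies to \eqref{CH} in the norm $\|v\|_{-1}=\|\nabla\Delta^{-1}v\|_{L^2}$.

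Let $Z=\max_{[0,T]}\|z\|_{L^2}$. By \eqref{L2},
\begin{equation}\label{law}
E'=-\|\mu\|_{H^1}^2+\int_\Omega(2\sigma+u)\mu\le-\frac12\|\mu\|_{H^1}^2+C(1+Z^2+E^{1/2}).
\end{equation}
Since $\Phi_\ve(E)\ge E^{3/4}$ for $E\ge1$, \eqref{Phi} gives $E'\le-\Phi_\ve(E)^2/C$ whenever $E\ge E_*:=C(1+Z^{4/3})$. So if $E(t)>E_*$, then $E>E_*$ on all of $(0,t]$, and
\begin{equation}\label{ode}
\frac tC\le\int_{E(t)}^\infty\frac{ds}{\Phi_\ve(s)^2}\le\frac1{E(t)}+2\Big(\frac\ve{E(t)}\Big)^{1/2}.
\end{equation}
In every case $E(t)\le C(1+Z^{4/3}+t^{-1}+\ve t^{-2})$, and so $\|u(t)\|_{L^2}\le C(1+Z^{1/3}+t^{-1/2})$.

As $0\le1-A^{-1}\le1$, the second equation in \eqref{uz} gives $\frac d{dt}\|z\|_{L^2}\le2\|u\|_{L^2}$. Hence $Z\le\Lambda+C(1+Z^{1/3})$, so $Z\le C$. This proves the bound on $E$. Integrating \eqref{law} over $(t,T)$ gives the bound on $\mu$. \qed

\subsection{Passage to the limit}
We use the compactness, lower bound and recovery sequences for $E_\ve$ from \cite{Mo}. We also use the Keller--Osserman estimate \cite{B2}:
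\begin{equation}\label{KOs}
v\ge0\ \text{ and }\ \Delta v\ge a^2v^3\ \text{ in }B_{2r}\quad\Longrightarrow\quad v\le\frac C{ar}\ \text{ in }B_r .
\end{equation}
Finally we need the following results of Tonegawa. They hold for chemical potentials bounded in $W^{1,q}$ with $q>N/2$, which covers $H^1$ when $N\le3$.

\begin{Proposition}[\cite{To}]\label{ton}
Let $\ve_n\to0$, and let $w_n$ solve \eqref{ell} in an open set $O$, with $\mu_n\rightharpoonup\mu$ in $H^1_{\rm loc}$. Suppose that $w_n\to w$ in $L^1_{\rm loc}$ and $\nu_n=e_{\ve_n}(w_n)dx\rightharpoonup\nu$ as Radon measures. Let $\Sigma=\supp\nu$. Then:
\begin{enumerate}
\item[(i)] $\frac{\ve_n}2|\nabla w_n|^2-\ve_n^{-1}f(w_n)\to0$ in $L^1_{\rm loc}$.
\item[(ii)] $w_n\to w=\pm1$ locally uniformly in $O\setminus\Sigma$.
\item[(iii)] $\nu_n(B_r(x))\le C_Kr^{N-1}$ for balls in a compact set $K\subset O$ and large $n$.
\item[(iv)] $\nu/c_0$ is the weight of an integral varifold, and $\int\dv_\Sigma Y\,d\nu=\int w\dv(\mu Y)$ for $Y\in C_c^1$. The multiplicity is odd a.e.\ on $\partial^*\{w=1\}$ and even a.e.\ on the rest of $\Sigma$.
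\end{enumerate}
\end{Proposition}

In \cite{To} the $w_n$ are also assumed uniformly bounded, which is automatic locally. Indeed, on a ball $B\Subset O$ let $g_n=(8-\ve_n^2\Delta)^{-1}(\ve_n|\mu_n|\chi_B)$, so that $0\le g_n\le C\ve_n^{1/2}\|\mu_n\|_{L^6(B)}$. Since $f'(1+s)\ge8s+4s^3$ for $s\ge0$, the function $v=(|w_n|-1-g_n)_+$ satisfies $\ve_n^2\Delta v\ge4v^3$ in $B$, and \eqref{KOs} applies.

\begin{proof}[Proof of Corollary \ref{limit}]
Fix $0<s<T$. By \eqref{gen}, $u^\ve$ has bounded energy on $[s,T]$ and is bounded in $H^1(s,T;(H^1)')$. By \cite{Mo} and the Arzel\`a--Ascoli theorem, a subsequence converges in $C([s,T];L^2)$.

The function $z^\ve$ solves a heat equation whose source has $L^2$ norm at most $Ct^{-1/2}$. By Duhamel's formula it converges in $C([s,T];L^2)$, and the limit has initial value $z_0$. The identity in \eqref{law} and Helly's theorem give $\mathcal E$. Statements (a), (b) and (d) now follow by lower semicontinuity and a diagonal argument.

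For (c), let $\xi^\ve=\frac\ve2|\nabla u^\ve|^2-\ve^{-1}f(u^\ve)$. By Proposition \ref{ton}(i), $\xi^\ve(t)\to0$ in $L^1_{\rm loc}(\Omega)$, uniformly over those $t\in[s,T]$ with $\|\mu^\ve(t)\|_{H^1}\le L$. The other times have measure at most $C/L^2$. So $\xi^\ve\to0$ in $L^1_{\rm loc}$ in space and time. Let $V_t\,dt$ be a limit of the measures with weight $e_\ve(u^\ve)\,dx\,dt$ and plane $(\nabla u^\ve)^\perp$. The tensor $S$ differs from $e_\ve(u^\ve)$ times the projection onto this plane by at most $|\xi^\ve|$. Passing to the limit in $\int S:\nabla Y=\int u^\ve\dv(\mu^\ve Y)$ gives (c).
\end{proof}

\section{States with almost constant chemical potential}

From now on $x\cdot\nn\ge0$ on $\partial\Omega$. Put $R_0=(N-1)c_0/2$.

\begin{Theorem}\label{class}
Let $\ve_n\to0$, and let $u_n,\mu_n\in H^1(\Omega)$ satisfy \eqref{ell} and {\rm(D)}, with fixed volume fraction $\rho\in(0,1)$. Suppose that
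\[
E_n:=E_{\ve_n}(u_n)\to\infty,\qquad\|\nabla\mu_n\|_{L^2}=o(\Phi_{\ve_n}(E_n)).
\]
Let $\lambda_n$ be the mean of $\mu_n$. Then $E_n\le C\lambda_n$ for large $n$. Along a subsequence, $\delta_n:=\ve_n\lambda_n\to\theta\in[0,\infty)$ and one of the following holds.
\begin{enumerate}
\item[(a)] $\theta=0$, and $\|u_n-(2\chi_{D_n}-1)\|_{L^1}\to0$, where $D_n\subset\Omega$ is a union of disjoint balls of radius $R_0/\lambda_n$.
\item[(b)] $\theta>0$, $\rho\le\rho_s$, and $u_n\to2\rho-1$ in $L^1$.
\end{enumerate}
\end{Theorem}

The Pohozaev identity bounds the average stress from above. We prove the opposite bound on the scale $1/\lambda_n$, and then analyze the case of equality.

\subsection{Blow-up at a random point}
By \eqref{Phi}, $|\lambda_n|\to\infty$ and $\mu_n/\lambda_n\to1$ in $H^1(\Omega)$. Thus \eqref{poh} becomes
\begin{equation}\label{poh2}
\int_\Omega\tr S+\int_{\partial\Omega}p\,x\cdot\nn=2N\rho|\Omega|\lambda_n+o(|\lambda_n|)(1+\|u_n\|_{L^2}).
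\end{equation}
Hence $I_n=\int_\Omega f(u_n)$ satisfies $I_n\le C|\delta_n|+o(|\delta_n|^{4/3})$. Testing \eqref{ell} with a fixed function in $C_c^\infty(\Omega)$ gives $|\delta_n|\le C(1+I_n^{3/4})$. So $\delta_n$ and $\|u_n\|_{L^4}$ are bounded. Now \eqref{poh2} gives $\lambda_n>0$, and Theorem \ref{static} gives $E_n\le C\lambda_n$. We may assume $\delta_n\to\theta$.

We average over the center of the blow-up, in the spirit of \cite{AlM}. Extend $\mu_n$ so that $\mu_n/\lambda_n-1\to0$ in $H^1(\R^N)$. For $X_n$ uniformly distributed in $\Omega$ put
\[
U_n=u_n(X_n+\cdot/\lambda_n),\qquad M_n=\lambda_n^{-1}\mu_n(X_n+\cdot/\lambda_n),\qquad\nu_n=e_{\delta_n}(U_n)\,dx .
\]
Then $-\delta_n\Delta U_n+\delta_n^{-1}f'(U_n)=M_n$ in $\lambda_n(\Omega-X_n)$. For each ball $B$ we have $\EE\nu_n(B)\le C|B|$ and $\EE\|M_n-1\|^2_{H^1(B)}\to0$, so the laws are tight. By Skorokhod's theorem we may assume that, almost surely,
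\[
X_n\to X\in\Omega,\qquad U_n\to U\text{ in }L^1_{\rm loc},\qquad\nu_n\rightharpoonup\nu,\qquad M_n\to1\text{ in }H^1_{\rm loc}.
\]
The law of $(X,U,\nu)$ is invariant under translations of $(U,\nu)$. Hence $\EE U=2\rho-1$, and $\EE\nu=\bar\nu\,dx$ for a constant $\bar\nu$.

If $\theta=0$, we set $c_\pm=\pm1$ and $F(c_\pm)=\mp1$. We also write $\Sigma=\supp\nu$, and let $\cA$ be the open set $\{U=1\}\setminus\Sigma$.

If $\theta>0$, we set $F(s)=f(s)/\theta-s$, and let $c_-$ and $c_+$ be the smallest and largest zeros of $F'$. Then $U_n\to U$ in $C^1_{\rm loc}$ and $\theta\Delta U=F'(U)$ in $\R^N$. Applying \eqref{KOs} to $(c_--U)_+$ and $(U-c_+)_+$ gives $c_-\le U\le c_+$. So $U$ is real analytic with bounded derivatives. Since $\EE U<1<c_+$, we have $c_-\ne c_+$, which means $c_-\le-3^{-1/2}$. In particular $f$ is convex on $(-\infty,c_-]$, and
\begin{equation}\label{conv}
f'(s)-f'(s')\ge4(s-s')^3\qquad\text{for }s'\le s\le c_- .
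\end{equation}

\subsection{Consequences of the sweeping inequality}
Put $G_n(w)=\lambda_n^{-1}e_{\ve_n}(w)-w$.

\begin{Lemma}\label{sweep2}
Let $K$ be compact with $K+\overline B_r\subset\Omega$. Let $b_n$ be Lipschitz, with $c_-\le b_n\le c_+$, $\int_Ke_{\ve_n}(b_n)\le C\lambda_n$ and $\{b_n>c_-\}\subset K_n\subset K$. Put $k_n=\min\{b_n,\min_{0\le s\le1}u_n(\cdot+sh)\}$. Then, uniformly for $|h|\le r$,
\[
\int_{K_n}G_n(k_n)\le\int_{K_n}G_n(\min\{b_n,u_n\})+o(1).
\]
If $\theta=0$, the same holds almost surely with $(U_n,\delta_n,1,\R^N)$ in place of $(u_n,\ve_n,\lambda_n,\Omega)$.
\end{Lemma}

\begin{proof}
Let $v=(c_--u_n)_+$ and $\eta\in C_c^1(\Omega)$. Testing \eqref{ell} with $-\eta^2v/\lambda_n$ gives
\[
\frac{\ve_n}{\lambda_n}\int|\nabla(\eta v)|^2+\int\eta^2\frac{f'(c_-)-f'(u_n)}{\delta_n}\,v=\int\eta^2\Big(\frac{f'(c_-)}{\delta_n}-\frac{\mu_n}{\lambda_n}\Big)v+o(1)\le o(1).
\]
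By \eqref{conv} and convexity it follows that, in $L^1_{\rm loc}(\Omega)$,
\begin{equation}\label{below}
\ve_n\lambda_n^{-1}|\nabla v|^2\to0,\qquad G_n(\min\{u_n,c_-\})\to F(c_-).
\end{equation}

Apply Lemma \ref{sweep} with $\zeta=1$ near $K$ and $\supp\zeta+\overline B_r\subset\Omega$. On $\supp\nabla\zeta$ we have $\varphi^j|\nabla(u_n)_j|\le|v_j-v_{j-1}||\nabla v_j|$. So the term with $\nabla\zeta$ is $o(\lambda_n)$ by \eqref{below}, uniformly in $J$. Moreover $\sum_j(\mu_n)_j\varphi^j\ge(\lambda_n-(\mu_n-\lambda_n)^\sharp)(k^0-k^J)$, where $k^0=\min\{b_n,u_n\}$. Letting $J\to\infty$,
\[
\int\zeta G_n(k_n)\le\int\zeta G_n(k^0)+o(1)\big(1+\|\zeta(k^0-k_n)\|_{L^2}\big).
\]
As $G_n(k)\ge k^4/C-C$, the last norm is bounded. Outside $K_n$ we have $k_n\le c_-$, so $G_n(k_n)\ge F(c_-)-o(1)$ there. Together with \eqref{below} this proves the claim. The proof for $U_n$ is the same.
\end{proof}

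The next lemma gives a lower bound on the curvature that does not involve the multiplicity. Such bounds were obtained by pointwise comparison in \cite{HT} for constant potentials, and in \cite{RT} for potentials in $W^{1,q}$ with $q>N$.

\begin{Lemma}\label{touch}
Let $\theta=0$. Almost surely the following holds. If $D$ is a smooth bounded open set, $y\in\partial D\cap\Sigma$ and $\overline D\setminus\{y\}\subset\cA$, then the mean curvature of $\partial D$ satisfies $\kappa(y)\ge2/c_0=(N-1)/R_0$.
\end{Lemma}

\begin{proof}
Suppose not. Extend the outer normal of $D$ to a smooth field $Y$ with $|Y|\le1$ and $c_0\dv Y<2$ in a ball $B$ centered at $y$. Let $\omega=Y(y)$. For small $s>0$, the sets $\overline D-s\omega$ and $(\overline D\setminus B)+[-s,s]\omega$ lie in $\cA$.

Let $b_n$ be a recovery sequence for $D$, with $|b_n|\le1$ and $b_n=-1$ outside a small neighborhood $K$ of $\overline D$. Put $k_n=\min\{b_n,\min_{|\tau|\le s}U_n(\cdot+\tau\omega)\}$. The function $U_n(\cdot-s\omega)$ tends to $1$ on $K$, and its energy there tends to zero. So Lemma \ref{sweep2}, with $h=2s\omega$, gives
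\[
\limsup_n\int_K\big(e_{\delta_n}(k_n)-k_n-1\big)\le c_0\Per(D)-2|D| .
\]
Along a subsequence $k_n\to2\chi_{D'}-1$ with $D\setminus B\subset D'\subset D$. The left side is at least $c_0\Per(D')-2|D'|$. On the other hand,
\[
\Per(D')\ge\int_{D'}\dv Y=\Per(D)-\int_{D\setminus D'}\dv Y .
\]
Hence $D'=D$ and $\int_Ke_{\delta_n}(k_n)\to c_0\Per(D)$. All of this energy concentrates on $\partial D$, so $e_{\delta_n}(k_n)\to0$ in $L^1_{\rm loc}(D)$.

Let $\eta\in C^1_c(D)$ equal $1$ near $y-s\omega$. Then $\psi_n=\eta\int_{k_n}^1\sqrt{2f}$ tends to zero in $W^{1,1}$. By Proposition \ref{ton}(iii) and the Meyers--Ziemer inequality \cite{MZ},
\[
\int|\psi_n(x-s\omega)|\,d\nu_n(x)\le C\|\nabla\psi_n\|_{L^1}\to0.
\]
Since $k_n(x-s\omega)\le U_n(x)$, the energy of $U_n$ in $\{U_n\le\frac34\}$ tends to zero near $y$.

Finally let $g(\tau)=\max\{\tau-1,-\tau_+/3\}$. Then $gf'\ge0$ everywhere, and $g'=1$ and $gf'\ge f$ for $\tau>\frac34$. Also $g(U_n)\to0$ in $L^2_{\rm loc}$. Test the equation with a cutoff times $g(U_n)$. This shows that the energy in $\{U_n>\frac34\}$ tends to zero near $y$ as well, contradicting $y\in\Sigma$.
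\end{proof}

\begin{Lemma}\label{nopure}
Almost surely $U\not\equiv c_+$.
\end{Lemma}

\begin{proof}
We first note that $e_{\delta_n}(U_n)-U_n\to F(c_+)$ in $L^1_{\rm loc}$ on the event $\{U\equiv c_+\}$. This is clear if $\theta>0$. If $\theta=0$, then on this event $\nu/c_0$ is a stationary integral varifold. If it were nonzero, $\Sigma$ would be a smooth minimal hypersurface near some point \cite[8.1]{Al}, contrary to Lemma \ref{touch}.

Let $B$ be a ball with $\overline{4B}\subset\Omega$, and let $R$ be large. In a grid of side $R/\lambda_n$, let $K_n$ be the union of those cubes in $B$ on which the mean of $|G_n(u_n)-F(c_+)|$ is at most $1/R$. By the first paragraph,
\[
\liminf|K_n|\ge|\Omega|\,\mathbb P(X\in B,\ U\equiv c_+).
\]
Let $b_n=c_-+(c_+-c_-)\min\{1,\ve_n^{-1}\dist(\cdot,\R^N\setminus K_n)\}$. Then $\int_{K_n}|G_n(b_n)-F(c_+)|\le C/R+o(1)$, and Lemma \ref{sweep2} gives
\[
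\int_{K_n}\big(G_n(k_n)-F(c_+)\big)\le C/R+o(1),\qquad|h|\le\operatorname{diam}B .
\]
Put $q(s)=\min\{1,(c_+-s)_+^2\}$. For some $\gamma>0$ the integrand is at least $\gamma q(k_n)-o(1)$, and $q(k_n)\ge q(u_n(\cdot+h))$. Integrating in $h$ gives $|K_n|\int_Bq(u_n)\le C/R+o(1)$.

Let $n\to\infty$ and then $R\to\infty$. We find that $\mathbb P(U\equiv c_+\mid X\in B)$ is $0$ or $1$. As $\Omega$ is connected, the value is the same for all such $B$. It is not $1$, because $\EE U<1$.
\end{proof}

\subsection{The case $\theta=0$}
By Proposition \ref{ton}(i), the trace of the rescaled stress converges to $(N-1)\nu$. So \eqref{poh2} and Fatou's lemma give
\begin{equation}\label{up0}
(N-1)\bar\nu\le2N\rho .
\end{equation}
The reverse inequality is of Heintze--Karcher type. As in \cite{MR,DM}, we obtain it from parallel surfaces. By Lemma \ref{nopure}, $\cA\ne\R^N$, so $d=\dist(\cdot,\Sigma)$ is finite in $\cA$. Lemma \ref{touch}, applied to balls, gives $d\le R_0$ in $\cA$. Thus $\psi=\frac12(R_0-d)^2$ is locally semiconvex in $\cA$.

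\underline{Step 1.} We show that $\Delta\psi\ge N$ in $\cA$ in the sense of measures. By semiconvexity it suffices to check this a.e. At a.e.\ $x\in\cA$ the function $d$ has a second order expansion, and its Hessian has eigenvalues $0,-\kappa_1,\dots,-\kappa_{N-1}$ with $\kappa_i\ge-1/d(x)$.

Let $\kappa_i'>\kappa_i$. A small hypersurface through $x$, orthogonal to $\nabla d(x)$ and with principal curvatures $\kappa_i'$, lies in $\{d>d(x)\}$ except at $x$. Its parallel surface at distance $d(x)$ touches $\Sigma$ at one point from inside $\cA$. Lemma \ref{touch} gives
\[
\sum_i\frac{\kappa_i'}{1+d\kappa_i'}\ge\frac{N-1}{R_0}.
\]
By Jensen's inequality, $(R_0-d)\sum_i\kappa_i'\ge N-1$. Letting $\kappa_i'\to\kappa_i$, we get $\Delta\psi=1+(R_0-d)\sum_i\kappa_i\ge N$.

\underline{Step 2.} By Proposition \ref{ton}(iv), $\nu$ has bounded mean curvature, so it satisfies a uniform lower density bound on $\Sigma$. Hence compact subsets of $\Sigma$ have Minkowski content equal to their $\mathcal H^{N-1}$ measure \cite[Theorem 2.104]{AFP}. So every weak limit of $s^{-1}\chi_{\{d<s\}}dx$ as $s\to0$ is at most $2\mathcal H^{N-1}|_\Sigma$. By lower semicontinuity of the total variation, the part outside $\cA$ contributes at least $\mathcal H^{N-1}|_{\partial^*\cA}$. The multiplicity is at least two a.e.\ on $\Sigma\setminus\partial^*\cA$. Therefore, for $0\le\zeta\in C_c^1$,
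\[
\limsup_{s\to0}\frac1s\int_{\cA\cap\{d<s\}}\zeta\le\frac1{c_0}\int\zeta\,d\nu .
\]
Testing $\Delta\psi$ with $\zeta\min\{d/s,1\}$ and using $|\nabla\psi|\le R_0$, we obtain
\[
\int_\cA\zeta\,d(\Delta\psi)\le\frac{N-1}2\int\zeta\,d\nu+R_0\int|\nabla\zeta| .
\]

\underline{Step 3.} Take expectations with $\zeta=\zeta_0(\cdot/R)$ and let $R\to\infty$. The set $\cA$ has mean density $\rho$. So \eqref{up0} shows that the nonnegative measure $(\Delta\psi-N)|_\cA$ has expectation zero. Almost surely, then, $\Delta\psi=N$ in $\cA$, and $\psi$ is smooth there.

Taking the Laplacian of $|\nabla\psi|^2=2\psi$ gives $|\nabla^2\psi|^2=N$, hence $\nabla^2\psi=I$. So $d=R_0-|x-x_0|$ on each component of $\cA$, and each component is a ball of radius $R_0$.

To obtain $D_n$, take a grid of side $R/\lambda_n$. In each cube contained in $\Omega$, choose the union of disjoint balls of radius $R_0/\lambda_n$ inside that cube which best approximates $u_n$ in $L^1$. By the almost sure convergence of $U_n$ and the $L^4$ bound, the total error is at most $C/R+o(1)$. Letting $R\to\infty$ slowly proves (a).

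\subsection{The case $\theta>0$}
Put $P(w)=\frac{N-2}{2N}\theta|\nabla w|^2+F(w)$.

\underline{Step 1.} We prove that
\begin{equation}\label{up1}
\EE P(U)\le F(c_-).
\end{equation}
Rescale by $\lambda_n$ around a point $y\in\partial\Omega$. By the trace theorem on translates of $\partial\Omega$, along a subsequence the rescaled potentials tend to $1$ in $L^2_{\rm loc}$ for a.e.\ $y$. Testing with $\eta^4(u_n+1)$ bounds the rescaled solutions locally in $H^1$, and then in $H^2$ up to the boundary.

Every limit $w$ solves $\theta\Delta w=F'(w)$ in a half-space, with boundary value $-1$. Let $\underline w$ be the one-dimensional solution that increases from $-1$ to $c_-$. By \eqref{conv}, the estimate \eqref{KOs} applies in $\R^N$ to $(\underline w-w)_+$ extended by zero. So $w\ge\underline w$, and on the boundary $\frac\theta2|\partial_\nn w|^2\ge\frac\theta2|\underline w'(0)|^2=1-F(c_-)$.

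The normal derivatives converge in $L^2_{\rm loc}$ on the boundary. Hence $(1-F(c_-)-p/\lambda_n)_+\to0$ in $L^1(\partial\Omega)$. Since $\int_{\partial\Omega}x\cdot\nn=N|\Omega|$, \eqref{poh2} and Fatou's lemma give \eqref{up1}.

\underline{Step 2.} Let $d\omega$ be the uniform probability measure on $\mathbb S^{N-1}$, and let $R_\omega=I-2\omega\otimes\omega$. For a function $w$ and a point $x$ with $\partial_\omega w(x)>0$, put
\[
L(x,\omega)=\inf\{s>0:w(x+s\omega)\le w(x)\},\qquad x^*=x+L\omega .
\]
Thus $[x,x^*]$ is a chord of a superlevel set. For $\ell\ge1$ let $\mathcal S_\ell=\{(x,\omega):\partial_\omega w>0,\ L<\ell\}$ and $k_\ell(x,\omega)=\min_{0\le s\le\ell}w(x-s\omega)$. The following lemma is proved in the Appendix. It is an infinitesimal form, with remainder, of Brock's continuous Steiner symmetrization \cite{Br}.

\begin{Lemma}\label{chord}
Let $w$ be a bounded solution of $\theta\Delta w=F'(w)$ in $\R^N$. Let $0\le\zeta\in C^1_c$, and let $K$ be the $\ell$-neighborhood of $\supp\zeta$. Then, with $C=C(\theta,N)$,
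\[
\iint\zeta F(k_\ell)\,dx\,d\omega+\frac\theta2\iint_{\mathcal S_\ell}\zeta|\nabla w(x^*)-R_\omega\nabla w(x)|^2dx\,d\omega\le\int\zeta\Big(P(w)+\frac C\ell\Big)+C\ell\|\nabla\zeta\|_\infty|K| .
\]
\end{Lemma}

We claim that $k_\ell\to\inf U$ as $\ell\to\infty$, almost surely and for a.e.\ $(x,\omega)$. Indeed, let $\tau$ be rational. By the mean ergodic theorem, the averages of $\chi_{\{U<\tau\}}$ along a ray parallel to $\omega$ converge to its spectral projection onto $\omega^\perp$. For a.e.\ $\omega$ the spectral measure of $\omega^\perp\setminus\{0\}$ is zero, by Fubini's theorem. The limit is then the conditional expectation given the translation invariant events. This is almost surely positive on $\{\inf U<\tau\}$, which proves the claim.

A limit of translates of $U$ attains the value $\inf U$ as its minimum, so $F'(\inf U)\ge0$. By Lemma \ref{nopure}, $\inf U<c_+$. As $F'$ is a cubic, $F(\inf U)\ge F(c_-)$, with equality only if $\inf U=c_-$.

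Now take expectations in Lemma \ref{chord} with $w=U$ and $\zeta=\zeta_0(\cdot/R)$. Let $R\to\infty$ and then $\ell\to\infty$, and compare with \eqref{up1}. Almost surely $\inf U=c_-$ and
\begin{equation}\label{refl}
\nabla U(x^*)=R_\omega\nabla U(x)\qquad\text{for a.e.\ }(x,\omega)\text{ with }\partial_\omega U(x)>0.
\end{equation}
Here $L<\infty$ a.e., by the claim.

\underline{Step 3.} Suppose that $U$ is nonconstant with positive probability. By \eqref{refl} and the implicit function theorem, $(x+x^*)\cdot\omega$ is locally constant in $x$ near a.e.\ chord. By analyticity, for a.e.\ $\omega$ the function $U$ is even about a hyperplane orthogonal to $\omega$. Since the law of $U$ is translation invariant, this hyperplane is almost surely not unique. So $U$ has a nonzero period.

The closed group of periods of $U$ is invariant under $R_\omega$ for a.e.\ $\omega$, hence under all orthogonal maps. It is therefore $\R^N$, a contradiction. Thus $U\equiv c_-$ almost surely. This gives $u_n\to c_-$ in $L^1$ and $2\rho-1=c_-\le-3^{-1/2}$, which is (b). Theorem \ref{class} is proved. \qed

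\section{The Cahn--Hilliard equation}

This section proves Theorem \ref{packing}. Along \eqref{CH} we have $E'=-\|\nabla\mu^\ve\|^2_{L^2}$.

\subsection{Generation and its obstructions}
In case (a) of Theorem \ref{class} the radii tend to zero, so $\rho\le\rho_N$. In case (b), $\rho\le\rho_s<\rho_N$. Hence if $\rho>\rho_N$, arguing by contradiction gives $\Phi_\ve(E)\le C(1+\|\nabla\mu^\ve\|_{L^2})$ for small $\ve$. The bound in (1) follows as in \eqref{ode}.

For the convergence it remains to control the mean of $\mu^\ve$ on $[s,T]$. The limits $u(t)$ form a compact family of nonconstant functions. So there are finitely many fields $Y\in C^1_c(\Omega;\R^N)$ such that, for small $\ve$ and each $t$, one of them has $\int u^\ve(t)\dv Y\ge1$. Testing \eqref{stress} with it gives $|\int\mu^\ve|\le C(1+\|\nabla\mu^\ve\|_{L^2})$. The proof of Corollary \ref{limit} now applies, and (1) follows.

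For any $\rho$ we have, as in \eqref{ode},
\begin{equation}\label{ratio}
\int_0^T\frac{\|\nabla\mu^\ve\|_{L^2}^2}{\Phi_\ve(E)^2}\,dt\le\frac1{E(T)}+2\Big(\frac\ve{E(T)}\Big)^{1/2}.
\end{equation}
If $E(T)\to\infty$, every subsequence has a further subsequence along which Theorem \ref{class} applies at a.e.\ $t<T$. This proves (3).

Suppose that $\ve E(t_\ve)\ge\eta>0$ along a sequence with $t_\ve/\ve\to\infty$. By \eqref{ratio}, the mean of the integrand over $(0,t_\ve)$ is at most $C_\eta\ve/t_\ve\to0$. So Theorem \ref{class} applies at suitable times, and $\theta>0$ because $E\le C\lambda_n$. Hence $\rho\le\rho_s$, which proves the first part of (4).

Conversely, let $\rho<\rho_s$. For $0\le\theta<f'(-3^{-1/2})$, minimize $\ve E_\ve(u)-\theta\int u$ subject to (D) and $u\le-3^{-1/2}$. This problem is strictly convex. Its minimizer lies between $-1$ and $c_-$, so it is a stationary solution of \eqref{CH}. It depends continuously on $\theta$ and tends to $c_-$ as $\ve\to0$. For small $\ve$, some $\theta$ therefore gives the volume fraction $\rho$, and this solution has $f(u)\ge4/9$ everywhere.

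\subsection{Construction of solutions with unbounded energy}
Let $\rho<\rho_N$. For arbitrarily large $k$, the domain $\Omega$ contains $k$ disjoint closed balls $\overline B_r(x_i)$, each of volume $v=\rho|\Omega|/k$. Call their union $D_*$. Let $\alpha=(N-1)/N$, and let $\gamma_N$ be the isoperimetric constant. Then $\Per(D_*)=k\gamma_Nv^\alpha\to\infty$ as $k\to\infty$. By a diagonal argument, it suffices to find, for fixed $k$ and $T$, data with $\liminf E_\ve(u^\ve(T))\ge c_0\Per(D_*)$.

Choose $a_0>0$ so that the balls $\overline B_{r+a_0}(x_i)$ are disjoint and lie in $\Omega$. Choose a smooth partition of unity $(\zeta_i)$ with $\zeta_i=1$ on $B_{r+a_0}(x_i)$. Put $\mm(u)=(\frac12\int\zeta_i(u+1))_{i\le k}$ and $m_*=(v,\dots,v)$.

\underline{Step 1.} There is $d_0>0$ such that, for sets $D\subset\Omega$,
\begin{equation}\label{locmin}
\mm(2\chi_D-1)=m_*\ \text{ and }\ \|\chi_D-\chi_{D_*}\|_{-1}\le d_0\quad\Longrightarrow\quad\Per(D)\ge\Per(D_*).
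\end{equation}
Indeed, let $s(a)=|D\setminus\bigcup_iB_{r+a}(x_i)|$. If $d_0$ is small then $s(0)$ is small. Hence $4|s'(a)|\le\gamma_Ns(a)^\alpha$ for a set of $a\in(0,a_0)$ of positive measure, since otherwise $s^{1/N}$ would become negative. Cut $D$ along the corresponding spheres and apply the isoperimetric inequality to the $k+1$ pieces. As $s$ is small,
\[
\Per(D)\ge k\gamma_N(v-s)^\alpha+\gamma_Ns^\alpha-2|s'|\ge k\gamma_N(v-s)^\alpha+\tfrac12\gamma_Ns^\alpha\ge k\gamma_Nv^\alpha .
\]

\underline{Step 2.} Let $\mathcal D$ be a small closed disc around $m_*$ in the hyperplane $\sum_im_i=kv$. For $m\in\mathcal D$, let $D_m$ be the union of the balls with centers $x_i$ and volumes $m_i$. We may assume $\|\chi_{D_m}-\chi_{D_*}\|_{-1}\le d_0/2$. By concavity, $\Per(D_m)<\Per(D_*)$ for $m\ne m_*$.

Take the standard recovery sequences for $D_m$ with volume fraction $\rho$. They depend continuously on $m$ and converge, with their energies, uniformly in $m$. Let $u^\ve(t;m)$ be the solutions with these data. Define a continuous function $\tau=\tau(m)$ by
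\[
\frac\tau{T+1}+\frac1{d_0}\max_{t\le\tau}\|u^\ve(t;m)-u^\ve(0;m)\|_{-1}=1 .
\]

Consider the homotopy $(s,m)\mapsto\mm(u^\ve(s\tau(m);m))$, $0\le s\le1$. At $s=0$ it is uniformly close to the identity. For small $\ve$ it omits $m_*$ on $\partial\mathcal D$. Otherwise, since the energy decreases, a limit as $\ve\to0$ would violate \eqref{locmin}. By the Brouwer degree there is $m_\ve$ with $\mm(u^\ve(\tau;m_\ve))=m_*$.

For this solution, \eqref{locmin} gives $\liminf E(\tau)\ge c_0\Per(D_*)\ge\limsup E(0)$. Hence $\|u^\ve(t)-u^\ve(0)\|^2_{-1}\le t(E(0)-E(t))\to0$, uniformly for $t\le\tau$. So $\tau\to T+1$, and $E(T)\ge E(\tau)$ for small $\ve$. This proves (2) and completes the proof of Theorem \ref{packing}. \qed

\section{Appendix}

We prove Lemma \ref{chord}. Recall that $w$ is analytic and that $|w|+|\nabla w|\le C(\theta,N)$. We write $\mathcal O$ for any term bounded by $C\ell\|\nabla\zeta\|_\infty|K|$.

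Fix $\omega$, take coordinates $x=(y,s)$ in which $\omega$ is the last basis vector, and write vectors as $p=(p',p_N)$. For $(y,\tau)\in\R^{N-1}\times\R$, let $a_i$ be the points with $w(y,a_i)=\tau$ and $\partial_sw(y,a_i)>0$. Put
\[
b_i=a_i+\min\{L,\ell\},\quad p_i=\nabla w(y,a_i),\quad W_i=\int_{a_i}^{b_i}\zeta(y,s)\,ds,\quad Z(y,\tau)=\sum_iW_i\big(p_i',\tfrac12|p_i|^2\big).
\]
If $\tau$ is a regular value of $w(y,\cdot)$, then
\begin{equation}\label{sumW}
\sum_iW_i=\int\zeta\big(\chi_{\{w>\tau\}}-\chi_{\{k_\ell>\tau\}}\big)\,ds .
\end{equation}

\underline{Step 1.} We show that the pointwise divergence satisfies $\int\dv Z\,dy\,d\tau\ge0$. We may assume $\partial_sw\not\equiv0$. Only a compact range of $x$ matters, and there the $a_i$ and $b_i$ are subanalytic. By cell decomposition \cite{DMi}, they are boundedly many and piecewise analytic, with integrable gradients. So $Z$ is a compactly supported field of bounded variation that is piecewise $C^1$. It suffices to show that the jump part of its divergence is nonpositive.

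Jumps occur only across graphs $\tau=m(y)$ of critical values of $w(y,\cdot)$. For a.e.\ $y$, the critical points with value $m(y)$ lie on smooth branches along which $w=m(y)$. At these points $\nabla w=p_0:=(\nabla m,0)$. The flux through the graph is
\[
Z\cdot(-\nabla m,1)=\frac12\sum_iW_i|p_i-p_0|^2-\frac12|p_0|^2\sum_iW_i .
\]
Let $\tau$ increase through $m(y)$. A point $a_i$ that tends to a critical point contributes nothing to the first sum. Every other $a_i$ persists, and its chord can only shorten. So the first sum does not jump up. By \eqref{sumW}, $\sum_iW_i$ does not jump down. The jump of the flux is therefore nonpositive.

\underline{Step 2.} We compute $\dv Z$, dropping the index $i$. We have
\[
\nabla_{y,\tau}a=(-p',1)/p_N,\qquad\dv(p',\tfrac12|p|^2)=\Delta w(y,a)=F'(\tau)/\theta,\qquad dy\,d\tau=p_N\,dx .
\]
By \eqref{sumW}, the terms $W\Delta w$ integrate to $\theta^{-1}\int\zeta(F(w)-F(k_\ell))$.

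It remains to treat $\nabla W\cdot(p',\frac12|p|^2)$, where $\nabla W=\zeta(b)\nabla b-\zeta(a)\nabla a+(\int_a^b\nabla_y\zeta\,ds,0)$. The last term contributes $\mathcal O$. So do the chords with $L\ge\ell$, for which $\nabla b=\nabla a$. For a chord with $L<\ell$ put $q=\nabla w(y,b)$. Then $q_N<0$ a.e., $\nabla b=(-q',1)/q_N$, and the contribution is
\[
\zeta(a)\frac{|p'|^2-p_N^2}{2p_N}-\zeta(b)\frac{\frac12|p|^2-p'\cdot q'}{|q_N|}.
\]
For the direction $-\omega$ the same chord contributes the same expression with its two ends exchanged. The sum of the two is
\[
\frac{\zeta(a)}{p_N}\Big(|p'|^2-\frac12|q-R_\omega p|^2-p_N|q_N|\Big)+\frac{\zeta(b)}{|q_N|}\Big(|q'|^2-\frac12|q-R_\omega p|^2-p_N|q_N|\Big).
\]
At the cost of $\mathcal O$, we replace $\zeta(a)|q_N|+\zeta(b)p_N$ by $\zeta(a)p_N+\zeta(b)|q_N|$. Averaging over $\omega$ and using Step 1, we get
\begin{equation}\label{pre}
\iint\zeta\big(F(k_\ell)-F(w)\big)+\frac\theta2\iint_{\mathcal S_\ell}\zeta|\nabla w(x^*)-R_\omega\nabla w|^2\le\theta\iint_{\mathcal S_\ell}\zeta\big(|\nabla w|^2-2(\partial_\omega w)^2\big)+\mathcal O .
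\end{equation}

\underline{Step 3.} Over all of $\{\partial_\omega w>0\}$, the last integral would equal $\frac{N-2}{2N}\int\zeta|\nabla w|^2$. Restricting it to $\mathcal S_\ell$ increases it by at most the integral of $\zeta(\partial_\omega w)^2$ over $\{\partial_\omega w>0,\ L\ge\ell\}$. On this set $\zeta(a)\le W/\ell+\ell\|\nabla\zeta\|_\infty$. By \eqref{sumW}, the increase is at most $C\ell^{-1}\int\zeta+\mathcal O$. Inserting this in \eqref{pre} proves Lemma \ref{chord}. \qed

\begin{thebibliography}{99}
\bibitem{AM} H. Abels, A. Marquardt, Sharp interface limit of a Stokes/Cahn--Hilliard system, Part I: Convergence result, Interfaces Free Bound. 23 (2021).
\bibitem{AlM} G. Alberti, S. M\"uller, A new approach to variational problems with multiple scales, Comm. Pure Appl. Math. 54 (2001).
\bibitem{AHM} M. Alfaro, D. Hilhorst, H. Matano, The singular limit of the Allen--Cahn equation and the FitzHugh--Nagumo system, J. Differential Equations 245 (2008).
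\bibitem{ABC} N. Alikakos, P. Bates, X. Chen, Convergence of the Cahn--Hilliard equation to the Hele-Shaw model, Arch. Rational Mech. Anal. 128 (1994).
\bibitem{Al} W. Allard, On the first variation of a varifold, Ann. of Math. 95 (1972).
\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, Functions of Bounded Variation and Free Discontinuity Problems, Oxford, 2000.
\bibitem{BBMN} G. Bellettini, L. Bertini, M. Mariani, M. Novaga, Convergence of the one-dimensional Cahn--Hilliard equation, SIAM J. Math. Anal. 44 (2012).
\bibitem{B1} H. Brezis, Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert, North-Holland, 1973.
\bibitem{B2} H. Brezis, Semilinear equations in $\R^N$ without condition at infinity, Appl. Math. Optim. 12 (1984).
\bibitem{Br} F. Brock, Continuous rearrangement and symmetry of solutions of elliptic problems, Proc. Indian Acad. Sci. Math. Sci. 110 (2000).
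\bibitem{C1} X. Chen, Generation and propagation of interfaces for reaction-diffusion equations, J. Differential Equations 96 (1992).
\bibitem{C2} X. Chen, Global asymptotic limit of solutions of the Cahn--Hilliard equation, J. Differential Geom. 44 (1996).
\bibitem{COW} O. Chugreeva, F. Otto, M. G. Westdickenberg, Optimal relaxation to a planar interface in the Mullins--Sekerka problem, arXiv:1709.04833.
\bibitem{CM} G. Ciraolo, F. Maggi, On the shape of compact hypersurfaces with almost constant mean curvature, Comm. Pure Appl. Math. 70 (2017).
\bibitem{DM} M. G. Delgadino, F. Maggi, Alexandrov's theorem revisited, Anal. PDE 12 (2019).
\bibitem{DMi} L. van den Dries, C. Miller, Geometric categories and o-minimal structures, Duke Math. J. 84 (1996).
\bibitem{FTW} M. Fei, T. Tao, W. Wang, Sharp interface limit of a diffuse interface model for tumor-growth, arXiv:1708.07468.
\bibitem{GL} H. Garcke, K. F. Lam, Analysis of a Cahn--Hilliard system with non-zero Dirichlet conditions modeling tumor growth with chemotaxis, Discrete Contin. Dyn. Syst. 37 (2017).
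\bibitem{Ha} T. Hales, A proof of the Kepler conjecture, Ann. of Math. 162 (2005).
\bibitem{HT} J. Hutchinson, Y. Tonegawa, Convergence of phase interfaces in the van der Waals--Cahn--Hilliard theory, Calc. Var. 10 (2000).
\bibitem{KO} R. V. Kohn, F. Otto, Upper bounds on coarsening rates, Comm. Math. Phys. 229 (2002).
\bibitem{Le} N. Q. Le, A Gamma-convergence approach to the Cahn--Hilliard equation, Calc. Var. 32 (2008).
\bibitem{MW} S. Maier-Paape, T. Wanner, Spinodal decomposition for the Cahn--Hilliard equation in higher dimensions: nonlinear dynamics, Arch. Rational Mech. Anal. 151 (2000).
\bibitem{MZ} N. Meyers, W. Ziemer, Integral inequalities of Poincar\'e and Wirtinger type for BV functions, Amer. J. Math. 99 (1977).
\bibitem{Mo} L. Modica, The gradient theory of phase transitions and the minimal interface criterion, Arch. Rational Mech. Anal. 98 (1987).
\bibitem{MR} S. Montiel, A. Ros, Compact hypersurfaces: the Alexandrov theorem for higher order mean curvatures, in: Differential Geometry, Longman, 1991.
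\bibitem{Pe} R. Pego, Front migration in the nonlinear Cahn--Hilliard equation, Proc. Roy. Soc. London A 422 (1989).
\bibitem{RR} F. Riva, E. Rocca, A rigorous approach to the sharp interface limit for phase-field models of tumor growth, arXiv:2402.19156.
\bibitem{RS} E. Rocca, R. Scala, A rigorous sharp interface limit of a diffuse interface model related to tumor growth, J. Nonlinear Sci. 27 (2017).
\bibitem{RT} M. R\"oger, Y. Tonegawa, Convergence of phase-field approximations to the Gibbs--Thomson law, Calc. Var. 32 (2008).
\bibitem{To} Y. Tonegawa, A diffused interface whose chemical potential lies in a Sobolev space, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 4 (2005).
\end{thebibliography}
\end{document}
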